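\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.2cm,top=3cm,right=3.2cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RG}{\mathcal{G}(n,r)}
\newcommand{\SR}{\mathcal{S}_n}

\title[Six colours for geometric graphs]{Clique colouring geometric graphs with six colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{geometric graphs, unit disk graphs, random geometric graphs, clique chromatic number}
\subjclass{05C15, 05C62, 05C80}

\begin{document}

\begin{abstract}
In a \emph{clique colouring} of a graph, every maximal clique with at least two vertices must receive at least two colours. McDiarmid, Mitsche and Pra\l{}at proved that every geometric graph in the plane (unit disk graph) has a clique colouring with nine colours. We show that six colours suffice. The main step is that two colours suffice when the points lie in a strip of height $1/2$, which is the least possible number.

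We also show that with high probability two colours suffice for the random geometric graph $\RG$ once $r \geq 1.34\sqrt{\log n}$. The previous constant was $9.27$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec.intro}

We begin with the definitions and the earlier work, and then state our results, first for arbitrary point sets and then for random ones.

A clique of a graph $G$ is \emph{maximal} if no larger clique contains it. A \emph{clique colouring} of $G$ is an assignment of colours to the vertices under which no maximal clique with at least two vertices is monochromatic. The \emph{clique chromatic number} $\chi_c(G)$ is the fewest colours that such a colouring can use.

This parameter is small on several familiar classes; see~\cite{BGGPS} for background. It is at most 3 for planar graphs, by a theorem of Mohar and \v{S}krekovski~\cite{MS}. It is also at most 3 for co-comparability graphs, by a theorem of Duffus, Kierstead and Trotter~\cite{DKT}, and some co-comparability graphs need three colours~\cite{DSSW}. For general $n$-vertex graphs, Joret, Micek, Reed and Smid~\cite{JMRS} showed that the largest value has order $\sqrt{n/\log n}$.

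The \emph{geometric graph} on a finite set of points in $\R^d$ joins two of the points when their Euclidean distance is at most 1. For $d=2$ these are the \emph{unit disk graphs}. Write $\chi_c^{\max}(\R^d)$ for the largest clique chromatic number of a geometric graph in $\R^d$. McDiarmid, Mitsche and Pra\l{}at~\cite{MMP} proved that
\[ 3 \leq \chi_c^{\max}(\R^2) \leq 9, \]
and asked whether either bound can be improved. Fox, Pach and Suk~\cite{FPS} later showed that $\chi_c^{\max}(\R^d) \leq 2^{O(d)}$, but as far as we know 9 has remained the best upper bound in the plane. Our main result lowers it.

\begin{theorem}\label{thm.plane}
Every geometric graph $G$ in the plane satisfies $\chi_c(G) \leq 6$.
\end{theorem}

The proof in~\cite{MMP} cuts the plane into horizontal strips and uses three disjoint palettes in rotation, and we keep this framework. Points in a strip of height at most $\sqrt{3}/2$ give a co-comparability graph (see also Breu~\cite{Breu}), so by~\cite{DKT} three colours per palette are enough. It is remarked in~\cite{MMP} that no example is known in which such a strip needs its third colour. We prove that there is none for strips of height $1/2$, which is just the height that the framework requires.

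\begin{theorem}\label{thm.strip}
If $G$ is the geometric graph on a finite subset of $\R \times [0,\frac12]$, then $\chi_c(G) \leq 2$.
\end{theorem}

By the example in~\cite{DSSW}, the co-comparability property alone cannot give this. The difficult point sets consist of narrow columns at distance close to 1 from each other. Each column may be a maximal clique, and the edges between neighbouring columns may force colours to alternate along many long parallel paths. We deal with such sets by a combinatorial lemma on chains of ordered bipartite graphs (Lemma~\ref{lem.chain}), and then reduce an arbitrary set in the strip to a chain of this kind.

\smallskip

We turn to random points. The \emph{random geometric graph} $\RG$ has as vertices $n$ independent uniform points of a square $\SR$ of area $n$, two of them being adjacent when their distance is at most $r=r(n)$. An event holds \emph{with high probability} (\emph{whp}) if its probability tends to 1 as $n \to \infty$, and logarithms are natural. It is shown in~\cite{MMP} that whp $\chi_c \geq 3$ if $nr^8 \to \infty$ and $r \leq 0.46\sqrt{\log n}$, and that whp $\chi_c=2$ if $r \geq 9.27\sqrt{\log n}$. Theorem~\ref{thm.plane} bounds $\chi_c$ by 6 for every $r$, and a short separate argument narrows the gap between the two ranges.

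\begin{theorem}\label{thm.random}
If $G \in \RG$ and $r \geq 1.34\sqrt{\log n}$, then whp $\chi_c(G)=2$.
\end{theorem}

We do not determine $\chi_c^{\max}(\R^2)$, which is now known to lie between 3 and 6. Section~\ref{sec.concl} describes some obstacles to going further.


\section{Deterministic results}\label{sec.det}

We first deduce Theorem~\ref{thm.plane} from Theorem~\ref{thm.strip}. Then we prove three lemmas on ordered bipartite graphs, and finally Theorem~\ref{thm.strip} itself. The coordinates of a point $u$ are written $u_x$ and $u_y$.

\begin{proof}[Proof of Theorem~\ref{thm.plane}]
Take three disjoint palettes of two colours each, indexed by the residues modulo 3. For each $k \in \Z$, use Theorem~\ref{thm.strip} to clique colour the graph on the points in $\R \times [\frac{k}{2},\frac{k+1}{2})$ with palette $k \bmod 3$. Points in different strips with the same palette are more than 1 apart. So a monochromatic maximal clique of $G$ lies in one strip. It is then a maximal clique of the graph on that strip, and hence a single vertex.
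\end{proof}

Let $A$ and $B$ be disjoint finite linearly ordered sets, and let $H$ be a bipartite graph with parts $A$ and $B$. We call $H$ \emph{uncrossed} if there are no $a<a'$ in $A$ and $b<b'$ in $B$ such that $ab'$ and $a'b$ are edges while $ab$ and $a'b'$ are not. This property is unaffected by exchanging $A$ with $B$, or by reversing both orders. The first lemma is a relative of the well-known fact that two crossing edges of a unit disk graph force a triangle (see~\cite{Breu}).

\begin{lemma}\label{lem.uncrossed}
Let $A$ and $B$ be finite sets of points in the plane, with every point of $A$ strictly to the left of every point of $B$. Suppose that the $y$-coordinates are distinct, and order each set by $y$-coordinate. Then the pairs $ab$ with $a \in A$, $b \in B$ and $|a-b| \leq 1$ form an uncrossed graph.
\end{lemma}

\begin{proof}
Suppose that $a_y<a'_y$ and $b_y<b'_y$, that $|a-b'|$ and $|a'-b|$ are at most 1, and that $|a-b|$ and $|a'-b'|$ exceed 1. Then
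\[ 0 < |a-b|^2+|a'-b'|^2-|a-b'|^2-|a'-b|^2 = -2\,(a'-a)\cdot(b'-b), \]
so $a'_x-a_x$ and $b'_x-b_x$ have opposite signs. Reflection in a horizontal line exchanges the roles of $a$ and $a'$, and those of $b$ and $b'$. We may therefore assume that $a_x<a'_x<b'_x<b_x$.

Now $a$ is closer to $b'$ than $a'$ is, although it is further away horizontally. Hence $|a_y-b'_y|<|a'_y-b'_y|$, which gives $b'_y<a'_y$. In the same way $b$ is closer to $a'$ than $b'$ is, although it is further away horizontally, which gives $a'_y<b'_y$. This is a contradiction.
\end{proof}

A \emph{biclique} of $H$ is a pair $(X,Y)$ of non-empty sets $X \subseteq A$ and $Y \subseteq B$ with all edges present between them. It is \emph{maximal} if neither set can be enlarged. Say that $S \subseteq A$ and $T \subseteq B$ are \emph{compatible} if every maximal biclique $(X,Y)$ satisfies both
\begin{align}
X \subseteq S \; &\Longrightarrow \; Y \cap T \neq \emptyset, \label{eq.c1}\\
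Y \subseteq T \; &\Longrightarrow \; X \cap S \neq \emptyset. \label{eq.c2}
\end{align}
Equivalently, if we colour $S \cup (B \setminus T)$ red and all other vertices blue, then no maximal biclique is monochromatic. In particular $A$ and $B$ are compatible, and compatibility is preserved when both sets are replaced by their complements.

A \emph{cut} of an ordered set is an initial segment of it. A subset is \emph{proper} if it is neither empty nor the whole set. Any two cuts of the same set are comparable under inclusion.

\begin{lemma}\label{lem.cuts}
Let $H$ be an uncrossed graph with parts $A$ and $B$.
\begin{enumerate}
\item[(i)] Let $(X,Y)$ and $(X',Y')$ be maximal bicliques. If there are $a \in X \setminus X'$ and $a' \in X' \setminus X$ with $a<a'$, then $\min Y < \max Y'$. The same holds with the two parts exchanged.
\item[(ii)] Every cut of either part is compatible with some cut of the other part.
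\item[(iii)] If $(S,T)$ and $(S',T')$ are compatible pairs with $S \subseteq S'$ and $T' \subseteq T$, then $(S,T')$ and $(S',T)$ are compatible pairs.
\item[(iv)] Let $(S_1,T_1)$ and $(S_2,T_2)$ be compatible pairs of cuts with $S_1 \subsetneq S_2$ and $T_1 \subsetneq T_2$. Suppose that
\begin{itemize}
\item $S_2=A$, or $T_1$ is the largest cut compatible with $S_1$; and
\item $T_2=B$, or $S_2$ is the smallest cut compatible with $T_2$.
\end{itemize}
Then $S_2 \setminus S_1$ and $T_2 \setminus T_1$ are compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By maximality, $a$ has a non-neighbour $b' \in Y'$ and $a'$ has a non-neighbour $b \in Y$. Since $ab$ and $a'b'$ are edges, $b \neq b'$. Since $H$ is uncrossed, $b<b'$.

\smallskip

(ii) By symmetry it is enough to consider a cut $S$ of $A$. Let $T$ be the largest cut of $B$ such that~\eqref{eq.c2} holds for all maximal bicliques; the empty cut has this property. Suppose that~\eqref{eq.c1} fails, so that some maximal biclique has $X \subseteq S$ and $Y \cap T=\emptyset$. Let $b_0=\min (B \setminus T)$. By the choice of $T$, some maximal biclique $(X',Y')$ has $Y' \subseteq T \cup \{b_0\}$ and $X' \cap S=\emptyset$. Every element of $X$ precedes every element of $X'$, so (i) gives $\min Y<\max Y' \leq b_0$. This contradicts $Y \cap T=\emptyset$.

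\smallskip

(iii) Condition~\eqref{eq.c1} survives when the first set shrinks or the second grows. It holds for $(S',T')$, and so for both new pairs. Condition~\eqref{eq.c2} survives when the first set grows or the second shrinks. It holds for $(S,T)$, and so for both new pairs.

\smallskip

(iv) Put $F=S_2 \setminus S_1$ and $F'=T_2 \setminus T_1$, and let $(X,Y)$ be a maximal biclique.

Suppose first that $Y \subseteq F'$ and $X \cap F=\emptyset$. As $Y \subseteq T_2$, the set $X$ meets $S_2$, and so contains some $a \in S_1$. As $Y$ misses $T_1$, we have $X \not\subseteq S_1$, and so $X \not\subseteq S_2$. Thus $S_2 \neq A$, and $T_1$ is the largest cut compatible with $S_1$. Let $b_0=\min F'$. The pair $(S_1,T_1 \cup \{b_0\})$ is not compatible but satisfies~\eqref{eq.c1}. Hence some maximal biclique $(X',Y')$ has
\[ Y' \subseteq T_1 \cup \{b_0\} \quad\mbox{and}\quad X' \cap S_1=\emptyset. \]
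Since $Y' \subseteq T_2$, the set $X'$ meets $S_2$, and so contains some $a' \in F$. Now $a \in X \setminus X'$, $a' \in X' \setminus X$ and $a<a'$. By (i), $\min Y<\max Y' \leq b_0$, which contradicts $Y \subseteq F'$.

Suppose next that $X \subseteq F$ and $Y \cap F'=\emptyset$. As $X$ misses $S_1$, we have $Y \not\subseteq T_1$, so $Y$ contains some $b \notin T_2$. Thus $T_2 \neq B$, and $S_2$ is the smallest cut compatible with $T_2$. Let $a_0=\max F$. The pair $(S_2 \setminus \{a_0\},T_2)$ is not compatible but satisfies~\eqref{eq.c1}. Hence some maximal biclique $(X',Y')$ has
\[ Y' \subseteq T_2 \quad\mbox{and}\quad \min X' \geq a_0. \]
Since $X'$ misses $S_1$, we have $Y' \not\subseteq T_1$, so $Y'$ contains some $b' \in F'$. Now $b' \in Y' \setminus Y$, $b \in Y \setminus Y'$ and $b'<b$. By (i) with the parts exchanged, $\min X'<\max X \leq a_0$, again a contradiction.
\end{proof}

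The next lemma is the core of the argument. To prove it we follow compatible cuts along the chain for as long as they stay proper. To get past the place where they fail, we bring in a second sequence of cuts from the right, push the two sequences towards each other, and apply Lemma~\ref{lem.cuts}(iv) to the sets between them.

\begin{lemma}\label{lem.chain}
Let $A_1,\ldots,A_m$ be disjoint finite linearly ordered sets, each with at least two elements. For $1 \leq j<m$, let $H_j$ be an uncrossed graph with parts $A_j$ and $A_{j+1}$. Then $A_1 \cup \cdots \cup A_m$ has a $2$-colouring in which no set $A_j$ is monochromatic, and no maximal biclique of any $H_j$ is monochromatic.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $m$.
\begin{quote}
There are proper subsets $F_j$ of $A_j$ such that $F_j$ and $F_{j+1}$ are compatible for each $j<m$, and $F_1$ is a cut or the complement of a cut.
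\end{quote}
The lemma follows, by colouring red the sets $F_j$ for odd $j$ and $A_j \setminus F_j$ for even $j$, and colouring everything else blue.

Call $(S_1,\ldots,S_q)$ a \emph{thread} if each $S_j$ is a proper cut of $A_j$ and consecutive terms are compatible. Fix a thread of maximum length $q$, and note that $q \geq 1$. If $q=m$ we take $F_j=S_j$; this covers the case $m=1$.

Let $q<m$. By Lemma~\ref{lem.cuts}(ii), $S_q$ is compatible with some cut $S_{q+1}$ of $A_{q+1}$, and by the choice of $q$ this cut is not proper. Reversing all the orders and complementing all the cuts if necessary, we may assume that $S_{q+1}=\emptyset$. The induction hypothesis for $A_{q+1},\ldots,A_m$ gives sets $F_{q+1},\ldots,F_m$. Complementing all of them if necessary, we may assume that $F_{q+1}$ is a proper cut.

\smallskip

\emph{The upper cuts.} Put $U_{q+1}=F_{q+1}$. For $j=q,q-1,\ldots,1$ in turn, let $U_j$ be the smallest cut of $A_j$ compatible with $U_{j+1}$, and stop as soon as $U_j=A_j$.

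We claim that $S_j \subsetneq U_j$ throughout. This holds for $j=q+1$. Let $j \leq q$ be an index for which $U_j$ is defined, and assume the claim for the larger indices, so that $U_{j+1},\ldots,U_{q+1}$ are proper. If $U_j \subseteq S_j$, then Lemma~\ref{lem.cuts}(iii) shows that $S_j$ is compatible with $U_{j+1}$. Then $(S_1,\ldots,S_j,U_{j+1},\ldots,U_{q+1})$ is a thread of length $q+1$, which is impossible. This proves the claim.

In particular no $U_j$ is empty. Since $(U_1,\ldots,U_{q+1})$ cannot be a thread, the process stops at some index $s$ with $1 \leq s \leq q$. Thus $U_s=A_s$, while $U_{s+1},\ldots,U_{q+1}$ are proper. Put $U_j=A_j$ for $j<s$. Then $U_j$ and $U_{j+1}$ are compatible for every $j \leq q$.

\smallskip

\emph{The lower cuts.} Put $D_j=S_j$ for $j \leq s$. For $j=s,\ldots,q$ in turn, let $D_{j+1}$ be the largest cut of $A_{j+1}$ compatible with $D_j$. We claim that
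\begin{equation}\label{eq.sandwich}
S_j \subseteq D_j \subsetneq U_j \qquad (1 \leq j \leq q+1).
\end{equation}
This is clear for $j \leq s$. Suppose that it holds up to some $j$ with $s \leq j \leq q$, so that $(D_1,\ldots,D_j)$ is a thread. If $D_{j+1} \subsetneq S_{j+1}$, then $D_j$ is compatible with $S_{j+1}$ by Lemma~\ref{lem.cuts}(iii), contrary to the choice of $D_{j+1}$. If $U_{j+1} \subseteq D_{j+1}$, then $D_j$ is compatible with $U_{j+1}$ by the same lemma, and $(D_1,\ldots,D_j,U_{j+1},\ldots,U_{q+1})$ is a thread of length $q+1$. Hence~\eqref{eq.sandwich} holds for $j+1$.

Since $(D_1,\ldots,D_{q+1})$ is not a thread, it follows that $D_{q+1}=\emptyset$.

\smallskip

Now put $F_j=U_j \setminus D_j$ for $j \leq q$, and note that also $F_{q+1}=U_{q+1} \setminus D_{q+1}$. These sets are proper by~\eqref{eq.sandwich}, and $F_1=A_1 \setminus S_1$ is the complement of a cut. For each $j \leq q$, the pairs $(D_j,D_{j+1})$ and $(U_j,U_{j+1})$ meet the conditions of Lemma~\ref{lem.cuts}(iv). Indeed, if $j<s$ then $U_j=A_j$ and $U_{j+1}=A_{j+1}$, and if $j \geq s$ then $D_{j+1}$ and $U_j$ were chosen largest and smallest respectively. So $F_j$ and $F_{j+1}$ are compatible, and the induction is complete.
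\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.strip}]
Shrinking the point set very slightly and then perturbing it does not change $G$. So we may assume that the $x$-coordinates are distinct, and that the $y$-coordinates are distinct. Let
\[ \alpha=\tfrac{\sqrt3}{2} \quad\mbox{and}\quad \beta=1-\alpha<\tfrac17. \]
Two vertices are adjacent whenever their $x$-coordinates differ by at most $\alpha$. Hence a maximal clique $K$, with leftmost vertex $u$ and rightmost vertex $v$, contains every vertex whose $x$-coordinate lies in the interval
\[ I(K)=[\,v_x-\alpha,\; u_x+\alpha\,]. \]
Since $v_x-u_x \leq 1$, this interval has length at least $1-2\beta$ and contains $[u_x+\beta,\,v_x-\beta]$.

List the vertices from left to right, and break the list wherever two consecutive $x$-coordinates differ by more than $\beta$. We call the resulting pieces \emph{clumps}. A clump is \emph{single} if it has one vertex. Otherwise it is \emph{narrow} if its $x$-coordinates span an interval of length at most $\alpha$, and \emph{wide} if not.

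Let $W$ be a wide clump, with vertices $c_1,\ldots,c_t$ at $x$-coordinates $x_1<\cdots<x_t$. Its \emph{left face} and \emph{right face} are
\[ L=\{c_i : x_i<x_2+\beta\} \quad\mbox{and}\quad R=\{c_i : x_i>x_{t-1}-\beta\}. \]
The $x$-coordinates in $L$ are less than $x_1+2\beta$, and those in $R$ exceed $x_t-2\beta$. As $x_t-x_1>\alpha>4\beta$, the two faces are disjoint. We \emph{mark} the pairs $\{c_1,c_2\}$ and $\{c_{t-1},c_t\}$, and also each pair $\{c_i,c_{i+1}\}$ in the stretch of the list from the last vertex of $L$ to the first vertex of $R$. For a single or narrow clump, both faces are defined to be the whole clump. Every face is a clique.

\medskip

\noindent\textbf{Claim.} \emph{Let $K$ be a maximal clique with at least two vertices, which contains no marked pair and no whole narrow clump. Then $K$ meets at least two clumps. It meets the first of them only in its right face, and the last only in its left face. Every clump strictly between these two is single and is contained in $K$.}

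\begin{proof}[Proof of the claim]
Let $u$ and $v$ be as above, and write $I(K)=[\lambda,\rho]$. Suppose that $K$ meets a wide clump $W$, labelled as above. We first show that $\rho<x_2$ or $\lambda>x_{t-1}$. If both fail then, since $K$ contains neither $\{c_1,c_2\}$ nor $\{c_{t-1},c_t\}$, we have $x_1<\lambda<\rho<x_t$. The interval $[\lambda+2\beta,\,\rho-2\beta]$ has length at least $1-6\beta>\beta$, so it contains some $x_i$. Then $c_i$ lies in neither face, so $\{c_i,c_{i+1}\}$ is marked. But $x_i$ and $x_{i+1}$ both lie in $I(K)$, a contradiction.

If $\rho<x_2$, then $u_x=\rho-\alpha<x_1$ and $v_x \leq \rho+\beta<x_2+\beta$. So $W$ is the last clump met by $K$ and is not the first, and $K \cap W \subseteq L$. Symmetrically, if $\lambda>x_{t-1}$ then $W$ is the first clump met by $K$ and is not the last, and $K \cap W \subseteq R$.

Thus $K$ does not lie inside a wide clump. Nor does it lie inside a narrow clump, since by maximality it would be the whole clump. So $K$ meets at least two clumps. A clump strictly between the first and the last has its $x$-coordinates in $[u_x+\beta,\,v_x-\beta]$, so it is contained in $K$. It is therefore neither narrow nor wide.
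\end{proof}

\noindent\textbf{Step 1: the narrow and wide clumps.}
Go through these clumps from left to right and form a sequence of ordered sets. A narrow clump contributes one term, itself. A wide clump contributes four terms $L,P,P',R$, where $P$ and $P'$ are new auxiliary sets with two elements each. Order each face by $y$-coordinate.

Between consecutive terms that come from different clumps, take the edges of $G$. These form an uncrossed graph by Lemma~\ref{lem.uncrossed}. Between $L$ and $P$ take just two disjoint edges, matching $\{c_1,c_2\}$ with $P$, and order $P$ so that this graph is uncrossed. Match $P'$ with $\{c_{t-1},c_t\} \subseteq R$ in the same way. Put no edges between $P$ and $P'$.

Colour the sequence by Lemma~\ref{lem.chain}. Each matching edge is a maximal biclique, and $P$ is not monochromatic, so $c_1$ and $c_2$ get different colours. So do $c_{t-1}$ and $c_t$. Now discard the auxiliary sets. For each wide clump, from left to right, colour the vertices between $L$ and $R$ so that the colours alternate from the last vertex of $L$ onwards. If the first vertex of $R$ then has the same colour as its predecessor, swap the two colours on $R$ and on everything to its right. We obtain a colouring with the following properties.
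\begin{enumerate}
\item[(a)] No narrow clump and no marked pair is monochromatic.
\item[(b)] Let $C$ and $C'$ be non-single clumps, with $C$ to the left of $C'$ and only single clumps (possibly none) between them. Then no maximal biclique between the right face of $C$ and the left face of $C'$ is monochromatic.
\end{enumerate}

\medskip

\noindent\textbf{Step 2: the single clumps.}
For a single clump $\{z\}$, let $N^-(z)$ be the set of neighbours of $z$ in the right face of the preceding clump, and $N^+(z)$ the set of its neighbours in the left face of the following clump. (If there is no such clump, the set is empty.) We colour the single clumps from left to right, so that $N^-(z)$ is already coloured when we reach $z$.

\smallskip

\emph{Rule 1: both colours appear on $N^-(z)$.} If $N^+(z)$ is non-empty and already coloured, give $z$ a colour different from that of some vertex of $N^+(z)$. Otherwise colour $z$ arbitrarily.

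\smallskip

\emph{Rule 2: some colour is missing from $N^-(z)$.} Give $z$ such a colour. If $N^+(z)$ is non-empty and already coloured, and has only the colour of $z$, then swap the two colours on all coloured vertices to the right of $z$.

\smallskip

A swap made at $z$ changes nothing at $z$ or to its left, and treats all vertices to its right alike. So in the final colouring (a) still holds, and (b) still holds unless Rule~2 was used between $C$ and $C'$. We also have the following.
\begin{enumerate}
\item[(c)] If two consecutive clumps are single and their vertices are adjacent, then these vertices have different colours.
\item[(d)] Each of the cliques $N^-(z) \cup \{z\}$ and $N^+(z) \cup \{z\}$ is either $\{z\}$ or not monochromatic.
\end{enumerate}
Here (c) comes from Rule~2 at the second of the two vertices. Property (d) is immediate from the rules, using (c) when the clump following $z$ is single.

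\medskip

\noindent\textbf{Step 3: this is a clique colouring.}
Suppose that $K$ is a monochromatic maximal clique with at least two vertices. By (a), the claim applies to $K$.

If $K$ contains no single clump, then it lies in the right face of a clump $C$ and the left face of the next clump $C'$. Faces are cliques and $K$ is maximal, so $(K \cap C,\,K \cap C')$ is a maximal biclique between these faces. This contradicts (b).

So $K$ contains a single clump $\{z\}$. By (c) it does not contain two consecutive single clumps, and hence the claim gives
\[ K \subseteq N^-(z) \cup \{z\} \cup N^+(z). \]
If $K$ misses $N^+(z)$ then $K=N^-(z) \cup \{z\}$ by maximality, contrary to (d). Similarly $K$ cannot miss $N^-(z)$. Thus $K$ meets the clumps $C$ and $C'$ on either side of $z$, and neither of them is single. Since $z$ has the same colour as a vertex of $N^-(z)$, Rule~1 was used at $z$. So (b) holds for $C$ and $C'$.

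Let $a$ be a vertex in the right face of $C$ that is adjacent to all of $K \cap C'$. The vertices of $C'$ lie more than $\beta$ to the right of $z$, so $0<z_x-a_x<1-\beta=\alpha$. Hence $a$ is adjacent to $z$. As the face is a clique and $K$ is maximal, $a \in K$. The same argument applies to the left face of $C'$. Therefore $(K \cap C,\,K \cap C')$ is a maximal biclique between the two faces, and this contradicts (b).
\end{proof}


\section{Random results}\label{sec.random}

Here we prove Theorem~\ref{thm.random}. As in~\cite{MMP}, we divide the square into cells and use both colours inside each cell where possible. The gain comes from taking much smaller cells, and from Jung's theorem~\cite{Jung}: a plane set of diameter at most $r$ lies in a closed disk of radius $r/\sqrt3$. We write $B(c,\rho)$ for the closed disk with centre $c$ and radius $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm.random}]
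Let $\rho=1.34\,(1-1/\sqrt3)\sqrt{\log n}$, so that $\pi\rho^2>1.007\log n$. Let $K$ be a maximal clique, and let $c$ be the centre of the smallest disk containing $K$. Then $c$ lies in the convex hull of $K$, and so in $\SR$. By Jung's theorem, each point of $B(c,\rho)$ is within distance $r/\sqrt3+\rho \leq r$ of every vertex of $K$. Hence $K$ contains all the vertices in $B(c,\rho)$.

Partition $\SR$ into congruent square cells of diameter $\delta \sim \eps\sqrt{\log n}$, where the constant $\eps>0$ is so small that $\pi(\rho-2\delta)^2 \geq 1.005\log n$ for large $n$. Colour the vertices with two colours so that every cell with at least two vertices receives both. This is a clique colouring provided that, for each $c \in \SR$, the disk $B(c,\rho)$ contains a cell with at least two vertices.

For a cell $Q$ with centre $c_Q$, let $\Gamma(Q)$ be the union of the cells that meet $B(c_Q,\rho-2\delta)$. Then $\Gamma(Q) \subseteq B(c,\rho)$ for every $c \in Q$, and $\Gamma(Q)$ consists of at most $N$ cells for some constant $N=N(\eps)$. It is thus enough to show that whp every set $\Gamma(Q)$ contains more than $N$ vertices.

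The area $a$ of $\Gamma(Q)$ is $O(\log n)$, and is at least $1.005\,\theta\log n$, where $\theta$ is $1$, $\frac12$ or $\frac14$ according as $c_Q$ is within distance $\rho$ of no side, one side or two sides of $\SR$. So the probability that $\Gamma(Q)$ contains at most $N$ vertices is
\[ \sum_{i=0}^{N}\binom{n}{i}\Big(\frac an\Big)^i\Big(1-\frac an\Big)^{n-i}
 \leq (N+1)\,a^N e^{-a(n-N)/n} \leq n^{-1.005\,\theta+o(1)}. \]
The numbers of cells of the three kinds are $O(n)$, $O(\sqrt n)$ and $O(1)$ respectively. By the union bound, whp every $\Gamma(Q)$ contains more than $N$ vertices. In that case $\chi_c(G) \leq 2$, and $G$ has an edge, so $\chi_c(G)=2$.
\end{proof}


\section{Concluding Remarks}\label{sec.concl}

We end with some questions that remain open.

\begin{enumerate}
\item We now have $3 \leq \chi_c^{\max}(\R^2) \leq 6$, where the lower bound comes from $C_5$. We know of no unit disk graph that needs four colours. Do three always suffice?

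Two palettes of two colours, alternating on strips of height 1, would give the bound 4, but this scheme fails. A regular pentagon of side $0.62$ has diagonals longer than 1 and fits in a strip of height $0.96$, and its geometric graph is $C_5$.

\smallskip

\item The proof of Theorem~\ref{thm.strip} uses the height $h$ of the strip only through the inequality $\beta=1-\sqrt{1-h^2}<\frac17$. So it works for every $h<\sqrt{13}/7 \approx 0.515$. Do two colours suffice for all the strips considered in~\cite{MMP}, that is, for all heights up to $\sqrt3/2$?

\smallskip

\item One might hope to choose an edge from each maximal clique so that no two chosen edges cross, and then to apply a colouring theorem for planar graphs. With straight edges this cannot always be done. Take the vertices of a regular $3k$-gon inscribed in a circle of radius $1/\sqrt3$, where $k \geq 3$. The $k$ inscribed equilateral triangles are disjoint maximal cliques. Non-crossing sides of different triangles cut off disjoint arcs with $k+1$ vertices each, so there is room for at most two such sides.

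\smallskip

\item It is asked in~\cite{MMP} whether the return of $\chi_c(\RG)$ to the value 2 has a sharp threshold at some constant multiple of $\sqrt{\log n}$. If it does, then the constant lies between $0.46$ and $1.34$.
\end{enumerate}


\end{document}
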